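\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\roman*)$}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Soc}{Soc}
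\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\length}{length}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\red}{\mathrm{red}}

\begin{document}
\title[Variants of normality and steadfastness descend]{Variants of normality and steadfastness descend along maps of finite flat dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steadfastness is a cancellation property for polynomial rings, and it is governed by Swan's notion of $p$-seminormality. Bauman, Ellers, Hu, Murayama, Nair, and Wang showed that $p$-seminormality lifts from Cartier divisors in Noetherian local rings. We prove that a Noetherian local ring $(A,\fm)$ is $p$-seminormal as soon as it has a $p$-seminormal algebra $R$ of finite flat dimension with $\fm R\ne R$. The ring $R$ need not be Noetherian. We obtain analogous results for steadfastness of reduced rings, weak normality, and normality. We also show that lifting from Cartier divisors holds for coherent rings, and that without a finiteness hypothesis it fails even for rings that are complete along the divisor.
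\end{abstract}

\maketitle

\section{Introduction}
A commutative ring $A$ is \textsl{steadfast} if, for every ring extension $A\subseteq B$, an isomorphism of $A$-algebras
\[
  A[X,X_1,\ldots,X_n]\cong B[Y_1,\ldots,Y_n]
\]
forces $B\cong A[X]$ as $A$-algebras. Hamann \cite{Ham75} introduced this condition following work of Abhyankar, Eakin, and Heinzer \cite{AEH72} on the cancellation problem. It turns out to be a condition on singularities: $A$ is steadfast exactly when $A_\red$ is \textsl{$p$-seminormal}, in the sense of Swan \cite{Swa80}, for all primes $p>0$ (Theorem \ref{thm:steadfast}). For $p=0$, Swan's condition is seminormality.

Let $(A,\fm)$ be a Noetherian local ring and $y\in\fm$ a nonzerodivisor. Heitmann \cite{Hei08} proved that $A$ is seminormal if $A/yA$ is. Bauman, Ellers, Hu, Murayama, Nair, and Wang \cite[Theorem A]{BEHMNW} proved the same for $p$-seminormality, and hence for the property ``reduced and steadfast.'' Seminormality also descends along faithfully flat maps \cite{GT80}. These results are special cases of the following question.

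\begin{question}\label{ques:main}
Let $(A,\fm)$ be a local ring, and let $R$ be an $A$-algebra of finite flat dimension with $\fm R\ne R$. If $R$ has a property $\mathcal{P}$, does $A$ have $\mathcal{P}$?
\end{question}

For Noetherian rings, questions of this kind go back to Peskine and Szpiro \cite{PS73} and to Avramov, Foxby, and Halperin \cite{AFH85}. Li \cite{Li23} studies the case $R=A/I$ under the name \textsl{generalized deformation problem}, and answers it for several properties, including reducedness and normality. For regularity, non-Noetherian algebras $R$ are used by Bhatt, Iyengar, and Ma \cite{BIM19}. We know of no earlier result for seminormality or $p$-seminormality beyond those obtained by combining flat maps and regular sequences.\medskip

Our main result answers Question \ref{ques:main} for $p$-seminormality when $A$ is Noetherian, with no further hypothesis on $A$ or on $R$.

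\begin{customthm}{A}
Let $(A,\fm)$ be a Noetherian local ring, and let $R$ be an $A$-algebra of finite flat dimension such that $\fm R\ne R$.
\begin{enumerate}
  \item If $R$ is $p$-seminormal for an integer $p$, then so is $A$.
  \item If $R$ is reduced and steadfast, then so is $A$.
\end{enumerate}
\end{customthm}

The case $R=A/yA$ is \cite[Theorem A]{BEHMNW}, which our proof does not use. Theorem A applies to $R=A/I$ for every proper ideal $I$ of finite projective dimension. It also shows that a reduced Noetherian local ring is seminormal if its seminormalization has finite flat dimension over it. Reducedness is needed in $(ii)$, since $\mathbb{F}_p[[t^2,t^3]]$ is not steadfast while its quotient by $t^2$ is.

For Cartier divisors, we can also weaken the hypothesis on $A$.

\begin{customthm}{B}
Let $A$ be a coherent ring, and let $y$ be a nonzerodivisor in its Jacobson radical.
\begin{enumerate}
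  \item If $A/yA$ is $p$-seminormal for an integer $p$, then so is $A$.
  \item If $A/yA$ is reduced and steadfast, then so is $A$.
\end{enumerate}
\end{customthm}

Power series rings over arbitrary $p$-seminormal rings are $p$-seminormal, by \cite{BN83} for $p=0$ and by \cite[Theorem B]{BEHMNW} in general. One might therefore expect that $y$-adic completeness can replace coherence in Theorem B. Theorem \ref{thm:example} shows that this is false in every characteristic. In particular, Theorem A fails for general local rings $A$, even when $R$ has projective dimension one. We do not know whether Theorem A holds for coherent $A$.\medskip

The proof of Theorem A also applies to two stronger conditions.

\begin{customthm}{C}
Let $A$ and $R$ be as in Theorem A. If $R$ is normal, then $A$ is normal. If $R$ is weakly normal and has finitely many minimal primes, then $A$ is weakly normal.
\end{customthm}

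For $R=A/yA$, the weakly normal case is due to Bingener and Flenner \cite{BF93} for excellent rings and to Murayama \cite[Proposition 4.10]{Mur22} in general. For $R=A/I$, the normal case is in \cite{Li23}.

The idea behind Theorem A is that a counterexample must resemble a quotient by a regular sequence. After a localization, we use big Cohen--Macaulay algebras to split the residue field of $R$ off the derived fiber $(A/\fm)\Lt_AR$. This splitting produces many linear relations in $R$ among the generators of $\fm$. Through these relations we compare $R$ with a generic complete intersection in $A$, which can be analyzed one divisor at a time.

\subsection*{Outline}
Definitions and homological tools are collected in \S\ref{sec:background}. In \S\ref{sec:cartier} we treat Cartier divisors, proving Theorem B and giving the counterexample. The splitting is constructed in \S\ref{sec:steps}. Theorems A and C are proved in \S\ref{sec:A} and \S\ref{sec:C}, respectively.

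\subsection*{Conventions}
Rings are commutative and unital. We write $Q(A)$ for the total quotient ring of $A$, $\rad(A)$ for its Jacobson radical, $\kappa(\fp)$ for the residue field at a prime $\fp$, and $\mathsf{D}(A)$ for the derived category. For a module $M$ over a local ring $(A,\fm)$, we set $\Soc M=(0:_M\fm)$.

\section{Preliminary background}\label{sec:background}
\subsection{Variants of normality and steadfastness}
\begin{definition}[{\cite[p.\ 219]{Swa80}}]
Let $p$ be an integer. A ring $A$ is \textsl{$p$-seminormal} if it is reduced and, whenever $b,c,d\in A$ satisfy $b^3=c^2$, $d^2=p^2b$, and $d^3=p^3c$, there is $a\in A$ with $a^2=b$ and $a^3=c$. \textsl{Seminormal} means $0$-seminormal.
\end{definition}

Equivalently, $A$ is reduced and contains every element $t$ of its seminormalization with $t^2,t^3,pt\in A$. The seminormalization is a reduced integral extension with the same spectrum as $A$, and it lies in $Q(A)$ if $A$ is reduced and Noetherian. Seminormal rings are $p$-seminormal for every $p$, and $p$-seminormality passes to localizations. See \cite{Swa80} and \cite[\S2]{BEHMNW} for these facts.

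A reduced ring $A$ with finitely many minimal primes is \textsl{weakly normal} if it is seminormal and contains every $t\in Q(A)$ such that $t^\ell,\ell t\in A$ for some prime number $\ell$. This property also localizes \cite{Yan83}. A ring is \textsl{normal} if its localizations at primes are integrally closed domains.

\begin{theorem}[{\cite[Proposition 1.6]{Asa82}, \cite[Theorem 2.4]{Ham83}}]\label{thm:steadfast}
A ring $A$ is steadfast if and only if $A_\red$ is $p$-seminormal for all primes $p>0$.
\end{theorem}

Thus part $(ii)$ of Theorems A and B follows from part $(i)$. We use $p$-seminormality through the following standard observation.

\begin{lemma}\label{lem:radical}
Let $R\subseteq T$ be reduced rings with $R$ $p$-seminormal, and let $I$ be an ideal of $T$ with $p\in I\subseteq R$. Then the radical of $I$ in $T$ is contained in $R$.
\end{lemma}
\begin{proof}
Let $v\in\sqrt I$, and let $N\ge1$ be least such that $v^n\in R$ for all $n\ge N$. If $N>1$, then $w=v^{N-1}$ satisfies $w^2,w^3,pw\in R$. So there is $a\in R$ with $a^2=w^2$ and $a^3=w^3$. Then $(a-w)^3=0$, and hence $w=a\in R$. This contradicts the choice of $N$.
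\end{proof}

\subsection{Local cohomology}
Let $(A,\fm,k)$ be a Noetherian local ring, and let $T$ be an $A$-algebra with $H^0_\fm(T)=0$. Let $\Gamma(T)$ be the ring of functions on $\Spec(T)-V(\fm T)$. It contains $T$, has no $\fm$-torsion, and is reduced if $T$ is. Moreover, $\Gamma(T)/T=H^1_\fm(T)$. We set
\[
  T^\sharp=\{u\in\Gamma(T)\mid \fm u\subseteq T\},\qquad
  \widetilde T=\{u\in\Gamma(T)\mid \fm u\subseteq \fm T\},\qquad
  E(T)=\widetilde T/\fm T.
\]
Then $T^\sharp/T=\Soc H^1_\fm(T)$. The ring $\widetilde T$ is integral over $T$, because it acts faithfully on the finitely generated ideal $\fm T$. These constructions are functorial in $T$ and commute with flat base change.

If $T$ is Noetherian and local with maximal ideal $\fm_T=\fm T$, then $E(T)=\End_T(\fm_T)/\fm_T$. We use the notation $E(T)$ in this sense for every Noetherian local ring of positive depth. For such a ring, $T^\sharp=\widetilde T$ unless $\fm_T$ is invertible. In that case $T$ is a DVR and $E(T)$ is its residue field. Testing variants of normality at one point at a time, as we will do with $E(T)$, follows Koll\'ar \cite{Kol16}.

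The next lemma is a form of the Auslander--Buchsbaum formula; cf.\ \cite{Fox79}.

\begin{lemma}\label{lem:AB}
Let $M$ and $T$ be $A$-modules with $H^i_\fm(M)=0$ for $i<r$ and $\Tor_i^A(k,T)=0$ for $i>s$. Then $H^i_\fm(M\Lt_AT)=0$ for $i<r-s$, and there is an isomorphism
\[
  \Soc H^{r-s}_\fm(M\Lt_AT)\cong \Soc H^r_\fm(M)\otimes_k\Tor^A_s(k,T)
\]
that is natural in $M$ and $T$.
\end{lemma}
\begin{proof}
On $\fm$-power torsion modules, $\Tor_i^A(-,T)$ vanishes for $i>s$, so $\Tor_s^A(-,T)$ is left exact. The spectral sequence $\Tor_j^A(H^i_\fm(M),T)\Rightarrow H^{i-j}_\fm(M\Lt_AT)$ gives the vanishing and identifies $H_\fm^{r-s}(M\Lt_AT)$ with $\Tor_s^A(H^r_\fm(M),T)$. The socle of a module $N$ is the kernel of the map $N\to N^n$ given by $n$ generators of $\fm$. Hence the left exact functor $\Tor^A_s(-,T)$ commutes with taking socles.
\end{proof}

\subsection{Big Cohen--Macaulay algebras}
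Let $(\Lambda,\fn)$ be a complete Noetherian local domain. A $\Lambda$-algebra $\cB$ is \textsl{big Cohen--Macaulay} if $\fn\cB\ne\cB$ and every system of parameters of $\Lambda$ is a regular sequence on $\cB$. Then $H^i_\fn(\cB)=0$ for $i<\dim\Lambda$, and there is a nonzero $\Lambda$-linear map $\cB\to\Lambda$ \cite[Corollary 2.4]{Hoc94}. The following theorem is due to Hochster and Huneke in equal characteristic and to Andr\'e in general.

\begin{theorem}[{\cite[Theorem 1.1.1]{And20}}]\label{thm:andre}
For every local homomorphism $\Lambda\to\Lambda'$ of complete Noetherian local domains, there are big Cohen--Macaulay algebras $\cB$ over $\Lambda$ and $\cB'$ over $\Lambda'$, and a $\Lambda$-algebra map $\cB\to\cB'$.
\end{theorem}

\section{$p$-seminormality and Cartier divisors}\label{sec:cartier}
We use the basic properties of coherent rings from \cite[Chapter 2]{Gla89}. Coherence passes to localizations and to quotients by finitely generated ideals. Finitely presented modules over a coherent ring are stable under kernels, cokernels, $\Hom$, and passage to finitely generated submodules.

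If $\fq\subseteq A$ is an ideal with zero annihilator, then $\End_A(\fq)$ is a commutative ring containing $A$, and $\fq$ is an ideal in it. The use of this ring for lifting seminormality comes from \cite{Hei08}. The length comparison below takes the place of the dimension count in that paper.

\begin{proposition}\label{prop:count}
Let $(A,\fm,k)$ be a coherent local ring, and let $\fq$ be a finitely generated prime with zero annihilator. Let $y\in\fm-\fq$ be such that $A/(\fq+yA)$ has finite length. Set $B_0=\End_A(\fq)$. If $(B_0/\fq)_\fq$ is not reduced, then
\[
  \rad(B_0)\not\subseteq A+yB_0.
\]
\end{proposition}
\begin{proof}
Set $D=A/\fq$ and $\kappa=\kappa(\fq)$. Choose $\varepsilon\ne0$ in $(B_0/\fq)_\fq$ with $\varepsilon^2=0$, and let $B\subseteq B_0$ be the preimage of the subalgebra $\kappa\oplus\kappa\varepsilon$. The finitely generated $D$-module $B_0/B$ is torsion-free. It therefore embeds in a finite free module, and so is finitely presented. Thus $B$ is module-finite over $A$, and $B\cap yB_0=yB$.

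Suppose that $\rad(B_0)\subseteq A+yB_0$. Then $\rad(B)\subseteq A+yB$. Since $B$ is semi-local, its image $C$ in $\kappa\oplus\kappa\varepsilon$ satisfies $\rad(C)\subseteq D+yC$. Let $D'$ and $M$ be the images of $C$ under the projections $a+b\varepsilon\mapsto a$ and $a+b\varepsilon\mapsto b$, respectively. Then $D'$ is a ring, $M\ne0$, and
\[
  S\coloneqq C/\rad(C)=D'/\rad(D')
\]
is a finite product of finite field extensions of $k$. The surjection $C\to M$ kills $D$, so $M/yM$ is a quotient of $C/(D+\rad(C))=S/k$. Hence
\begin{equation}\label{eq:upper}
  \length(M/yM)\le\dim_kS-1.
\end{equation}

Call a nonzero finitely generated $D$-submodule $L\subseteq\kappa$ a \textsl{lattice}, and set $e(L)=\length(L/yL)$, which is finite. Sums of two lattices are lattices, and by coherence so are intersections. The sequence
\[
  0\longrightarrow L\cap L'\longrightarrow L\oplus L'\longrightarrow L+L'\longrightarrow0
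\]
stays exact modulo $y$, so $e(L\cap L')+e(L+L')=e(L)+e(L')$. Consequently, if $e$ attains its minimum at $L$ and at $L'$, then it does so at $L+L'$. We also have $e(cL)=e(L)$ for $c\in\kappa^\times$.

Let $L$ minimize $e$. Then $D'L$ minimizes $e$ too, being a finite sum of scalar multiples of $L$. It is a faithful finitely generated $D'$-module, so by Nakayama's lemma it surjects onto $S$. Since $y\in\rad(D')$, we get $e(M)\ge e(D'L)\ge\dim_kS$. This contradicts \eqref{eq:upper}.
\end{proof}

The following consequence will be used for Theorem A. It does not assume that $A$ or $A/yA$ is reduced.

\begin{corollary}\label{cor:punctual}
Let $(A,\fm)$ be a Noetherian local ring of depth at least $2$, and let $y\in\fm$ be a nonzerodivisor. Let $\fq$ be a prime with $y\notin\fq$, $\dim A/\fq=1$, and $\depth A_\fq\ge1$. If $E(A_\fq)$ is not reduced, then $E(A/yA)$ is not reduced.
\end{corollary}
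\begin{proof}
Neither $\fq$ nor $\fm$ is associated to $A$, so $\fq$ contains a nonzerodivisor and $B_0=\End_A(\fq)$ lies in $Q(A)$. The module $B_0/A$ is killed by $\fq$, and it has no $\fm$-torsion since $H^1_\fm(A)=0$. It is therefore torsion-free over $A/\fq$. Thus $R=A/yA$ is a subring of $R'=B_0/yB_0$, and $R'/R$ has finite length. Since $y\notin\fq$, we have $\fq/y\fq\subseteq R$. So $R'$ embeds in $\Hom_A(\fq,R)$, which has no $\fm$-torsion. It follows that $R'\subseteq\Gamma(R)$.

We have $(B_0/\fq)_\fq=E(A_\fq)$, so Proposition \ref{prop:count} shows that $J=\rad(R')$ is not contained in $\fm R$. On the other hand, a power of $J$ lies in $\fq R'=\fq R\subseteq\fm R$. Let $n\ge1$ be largest with $J^n\not\subseteq\fm R$, and pick $v\in J^n-\fm R$. Then $\fm v\subseteq\fm R$ and $v^2\in\fm R$, so $v$ gives a nonzero nilpotent in $E(R)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
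We prove $(i)$. First, $A$ is reduced. Indeed, let $a\in A$ satisfy $a^2=0$, and set $I=\ann(\ann(a))$. This ideal is finitely generated and contains $a$. Since $a\in\ann(a)$, we have $I\subseteq\ann(a)$, and hence $I^2=0$. As $A/yA$ is reduced, $I\subseteq yA$. But $y$ is a nonzerodivisor on $A/I$, so $I=yI$, and $I=0$ by Nakayama's lemma.

Suppose that $t\notin A$ is an element of the seminormalization with $t^2,t^3,pt\in A$. Then $A[t]=A+At$. The finitely generated ideal $\fa=t^2A+\ann_A(t^2)$ satisfies $\fa A[t]\subseteq A$. It lies in no minimal prime, so it has zero annihilator in the reduced ring $A[t]$. Generators of $\fa$ therefore embed $A[t]$ in a finite free $A$-module, and $A[t]$ is finitely presented. Hence $\fq=(A:_At)$ is a finitely generated proper ideal with zero annihilator in $A[t]$. It contains $t^2$ and $p$, and $\fq t\subseteq\fq$. After localizing at a minimal prime of $\fq+yA$, we may assume that $(A,\fm)$ is local with $\fm=\sqrt{\fq+yA}$. All of these properties persist if $t$ is replaced by a multiple $at\notin A$ with $a\in A$.

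Set $R=A/yA$ and $B_0=\End_A(\fq)\supseteq A[t]$. If $a\in A\cap yB_0$, then an integral equation for $a/y$ shows that a power of $a$ lies in $yA$, and so $a\in yA$. Thus $R\subseteq B_0/yB_0$, and $y$ is a nonzerodivisor on $B_0/A$ and on its submodule $A[t]/A\cong A/\fq$. It follows that $\fq/y\fq=\fq R$, and that $B_0/yB_0$ embeds in $\End_R(\fq R)$. The latter ring is reduced, because $\varphi(a)^2=a\varphi^2(a)$ for $\varphi\in\End_R(\fq R)$ and $a\in\fq R$. Lemma \ref{lem:radical}, applied to the ideal $\fq R$ of $B_0/yB_0$, now gives
\begin{equation}\label{eq:radB}
  \rad(B_0)\subseteq A+yB_0.
\end{equation}
So the finitely presented module $B_0/(A+yB_0)$ is killed by $\fm$, and it is nonzero by Nakayama's lemma. Hence $\fm$ is finitely generated, and $A/(\fq+yA)$ has finite length.

Replace $t$ by a multiple $at\notin A$ for which this length is least. We claim that $\fq$ is then prime. If not, there is $a\notin\fq$ with $\fq'\coloneqq(\fq:a)\ne\fq$, and $\fq'=(A:_Aat)$. Since $y$ is a nonzerodivisor on $A/\fq'$, the sequence $0\to\fq'/\fq\to A/\fq\to A/\fq'\to0$ stays exact modulo $y$. Its first term stays nonzero by Nakayama's lemma, which contradicts minimality.

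The class of $t$ in $(B_0/\fq)_\fq$ is nonzero and has square zero. So \eqref{eq:radB} contradicts Proposition \ref{prop:count}.
\end{proof}

The proof of Proposition \ref{prop:count} rests on $S/k$ being smaller than $S$. This can fail in infinite dimensions, which suggests the following example.

\begin{theorem}\label{thm:example}
Let $p$ be zero or a prime. There are a local domain $A$ containing a field of characteristic $p$ and a nonzero nonunit $y\in A$ such that $A$ is $y$-adically complete, $A/yA$ is a seminormal domain, and $A$ is not $p$-seminormal. If $p>0$, then $A/yA$ is steadfast and $A$ is not. If $p=0$, then $A/yA$ is even normal.
\end{theorem}
\begin{proof}
There is a field $L$ of characteristic $p$ with a surjective derivation $\partial\colon L\to L$. To construct one, start with the prime field, adjoin for each element $a$ an indeterminate $X_a$ with $\partial X_a=a$, repeat this step indefinitely, and take the union. Let $k=\ker\partial$, and let $\partial$ act on $L[[y]]$ coefficientwise. Define
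\[
  \delta\colon L[[y,t]]\longrightarrow L[[y]],\qquad
  \sum_{i\ge0}f_i(y)t^i\longmapsto yf_1-\partial f_0 .
\]
This map is $k[y]$-linear and surjective, and $\delta(fg)=f_0\delta(g)+g_0\delta(f)$. Hence $A=\ker\delta$ is a subring containing $y$. It contains the inverse of each of its elements that is a unit in $L[[y,t]]$, so it is local.

Since $y$ is a nonzerodivisor on $L[[y]]$, the sequence $0\to A\to L[[y,t]]\to L[[y]]\to0$ stays exact modulo each $y^n$. Passing to the limit shows that $A$ is $y$-adically complete. For $n=1$ we find
\[
  A/yA=k+tL[[t]].
\]
If $v\in L((t))$ and $v^2,v^3$ lie in this ring, then $v\in L[[t]]$ and $v(0)^2,v(0)^3\in k$, so $v(0)\in k$. Thus $A/yA$ is seminormal. If $p=0$, then $k$ is algebraically closed in $L$, and $A/yA$ is normal.

Finally, $t^2,t^3\in A$ and $pt=0$, but $t\notin A$ because $\delta(t)=y$. So $A$ is not $p$-seminormal. The assertions about steadfastness follow from Theorem \ref{thm:steadfast}.
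\end{proof}

\section{Preliminary steps for Theorems A and C}\label{sec:steps}
Let $A$ and $R$ be as in Theorem A with $R$ reduced, and let $\fq$ be a prime of $A$. Then $\fq R\ne R$. Choose a minimal prime $\fM$ of $\fq R$, and replace $R$ by $R_\fM$ and $A$ by its localization at the preimage of $\fM$. This does not change $A_\fq$, and it preserves the hypotheses on $R$ in Theorems A and C. We arrive at the following situation.

\begin{setup}\label{setup:one}
Let $(A,\fm,k)\to(R,\fM,K)$ be a local homomorphism of finite flat dimension, with $A$ Noetherian and $R$ reduced. Let $\fq$ be a prime of $A$ with $\fM=\sqrt{\fq R}$. Set
\[
  g=\dim A/\fq,\qquad s=\max\{i\mid\Tor_i^A(k,R)\ne0\}.
\]
\end{setup}

We will use the standard inequality
\begin{equation}\label{eq:depth}
  \depth T\le\depth T_\fp+\dim T/\fp
\end{equation}
for a prime $\fp$ of a Noetherian local ring $T$; see \cite[Theorem 17.1]{Mat89}. The first lemma is the usual proof of the intersection theorem by means of big Cohen--Macaulay modules.

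\begin{lemma}\label{lem:numerics}
In Setup \ref{setup:one}, if $A$ is not regular, then $H^0_\fm(R)=0$ and
\[
  g+1\le s+1\le\depth A\le g+\depth A_\fq.
\]
\end{lemma}
\begin{proof}
An element of $H^0_\fm(R)\cap\fM$ is nilpotent, and hence zero. So if $H^0_\fm(R)\ne0$, then it contains a unit, which forces $\fM=0$. In that case $R$ is a nonzero $k$-vector space of finite flat dimension, and $A$ is regular. Thus $H^0_\fm(R)=0$. Lemma \ref{lem:AB} with $M=A$ gives $H^{\depth A-s}_\fm(R)\ne0$, so $\depth A\ge s+1$.

Let $\cB$ be a big Cohen--Macaulay algebra over a $g$-dimensional domain that is a quotient of the completion of $A/\fq$. The homology of $\cB\Lt_AR$ is killed by $\fq R$, and hence by a power of $\fm$. Therefore $H^0_\fm(\cB\Lt_AR)=\cB\otimes_AR$, which is nonzero because it surjects onto $(\cB/\fm\cB)\otimes_kK$. Lemma \ref{lem:AB} gives $s\ge g$. The last inequality is \eqref{eq:depth}.
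\end{proof}

\begin{corollary}\label{cor:reduced}
If $A$ and $R$ are as in Theorem A and $R$ is reduced, then $A$ is reduced.
\end{corollary}
\begin{proof}
Let $\fq$ be an associated prime of $A$, and pass to Setup \ref{setup:one}. The inequalities in Lemma \ref{lem:numerics} cannot hold, so $A_\fq$ is regular of depth zero. It is therefore a field.
\end{proof}

For the rest of this section we add the following assumptions.

\begin{setup}\label{setup:two}
In Setup \ref{setup:one}, assume that $A$ is reduced and that $\fq=(A:_At)$ for some $t\in Q(A)$ integral over $A$. Assume also that $R$ is $p$-seminormal for some integer $p$ whose image in $A$ lies in $\fq$. Set $B=A[t]$.
\end{setup}

The ideal $\fq$ contains a nonzerodivisor, and $\fq t\subseteq\fq B\cap A=\fq$. The element $t$ defines a nonzero class in $H^1_\fq(A_\fq)$. So $A_\fq$ has depth one and is not normal, and Lemma \ref{lem:numerics} gives
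\[
  s=g,\qquad\depth A=g+1.
\]
Set $\Sigma=\Soc H^{g+1}_\fm(A)$. By Lemma \ref{lem:AB}, every $A$-algebra $T$ with $\Tor^A_i(k,T)=0$ for $i>g$ satisfies $H^0_\fm(T)=0$, and there is a natural isomorphism
\begin{equation}\label{eq:sharp}
  T^\sharp/T\cong\Sigma\otimes_k\Tor_g^A(k,T).
\end{equation}
Lemma \ref{lem:radical}, applied to the ideal $\fm R$ of $\widetilde R$, shows that
\begin{equation}\label{eq:radR}
  \text{the radical of $\fm R$ in $\widetilde R$ is $\fM$.}
\end{equation}

Call a $B$-algebra $\cB$ a \textsl{test algebra} if $\fm\cB\ne\cB$ and $H^i_\fm(\cB)=0$ for $i\le g$. Finite nonempty products of test algebras are test algebras. Let $\fp$ be a minimal prime of $\widehat B=B\otimes_A\widehat A$. Since $B$ embeds in $A$ as a module, $\fp$ contracts to an associated prime of $\widehat A$, and so $\dim\widehat B/\fp\ge\depth\widehat A=g+1$. Hence every big Cohen--Macaulay algebra over $\widehat B/\fp$ is a test algebra. In particular, test algebras exist.

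\begin{lemma}\label{lem:u}
There is $u\in\widetilde R-R$ such that, for every test algebra $\cB$, the natural map $R\to\cB\Lt_AR$ extends to a morphism $\beta\colon R+Ru\to\cB\Lt_AR$ in $\mathsf{D}(R)$.
\end{lemma}
\begin{proof}
We first show that $H^{g+1}_\fm(A)\to H^{g+1}_\fm(B)$ is not injective. Write $\widehat A$ as a quotient of a complete regular local ring $P$ of dimension $n$. If the map were injective, then by local duality
\[
  \Ext_P^{n-g-1}(\widehat B,P)\longrightarrow\Ext_P^{n-g-1}(\widehat A,P)
\]
would be surjective. Let $\fq'$ be a minimal prime of $\fq\widehat A$ with $\dim\widehat A/\fq'=g$. Its preimage in $P$ has height $n-g$. Localizing there and applying local duality again, we would find that $H^1_{\fq'}(\widehat A_{\fq'})\to H^1_{\fq'}(\widehat B_{\fq'})$ is injective. But this map is a faithfully flat base change of $H^1_\fq(A_\fq)\to H^1_\fq(B_\fq)$, which kills the class of $t$.

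So there is $\eta\ne0$ in $\Sigma$ that maps to zero in $H_\fm^{g+1}(B)$. Choose $\tau\ne0$ in $\Tor_g^A(k,R)$, and let $u\in R^\sharp-R$ represent $\eta\otimes\tau$ under \eqref{eq:sharp}. Set $N=(R+Ru)/R\subseteq H^1_\fm(R)$.

Let $\cB$ be a test algebra, and set $Y=\cB\Lt_AR$. By Lemma \ref{lem:AB}, $H^i_\fm(Y)=0$ for $i\le0$. By the naturality in that lemma, $N$ maps to zero in $H^1_\fm(Y)$. Since $N$ is killed by $\fm$, we have
\[
  \Hom_{\mathsf{D}(R)}(N,Y[1])=\Hom_{\mathsf{D}(R)}\bigl(N,\mathbf{R}\Gamma_\fm(Y)[1]\bigr)=\Hom_R\bigl(N,H^1_\fm(Y)\bigr).
\]
The obstruction to extending $R\to Y$ to $R+Ru$ is the composite $N\to R[1]\to Y[1]$. Up to sign it corresponds to the map $N\to H^1_\fm(Y)$, so it vanishes and $\beta$ exists.

Write $u_\cB\in\cB\otimes_AR$ for the image of $u$ under $H^0(\beta)$. Then
\begin{equation}\label{eq:uB}
  zu_\cB=1\otimes zu\qquad\text{for all }z\in\fm.
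\end{equation}
The map $R/\fm R\to(\cB/\fm\cB)\otimes_kR/\fm R$ is injective, so \eqref{eq:uB} gives $\fm u\subseteq\fm R$. Thus $u\in\widetilde R$.
\end{proof}

We fix this element $u$ and keep the notation $u_\cB$.

\begin{lemma}\label{lem:nonconstant}
There is a test algebra $\cB$ such that the image of $u_\cB$ in $\cB\otimes_AK$ does not lie in $1\otimes K$.
\end{lemma}
\begin{proof}
The ring $R'=R[u]\subseteq\widetilde R$ is module-finite over $R$, so it is semi-local, and $\rad(R')=\fM$ by \eqref{eq:radR}. For each maximal ideal $\fn$ of $R'$, we construct a test algebra $\cB_\fn$ and an $R'$-algebra $W_\fn$, with an $A$-algebra map $\cB_\fn\to W_\fn$, such that
\[
  H^0_\fm(W_\fn)=0\qquad\text{and}\qquad\fn W_\fn\ne W_\fn.
\]

Since $H^0_\fm(R'_\fn)=0$, the ideal $\fm R'_\fn$ is not nilpotent. So there is a prime $\fr\subseteq\fn$ that does not contain $\fm R'$. Let $V_0$ be a valuation ring of an algebraic closure of $\kappa(\fr)$ that dominates $(R'/\fr)_\fn$. The map $A\to V_0$ extends to $B$, because $B$ is integral over $A$ and $V_0$ is integrally closed with algebraically closed fraction field. Write $\fm V_0=zV_0$, and let $V$ be the $z$-adic completion of $V_0$. Then $V$ is a nonzero ring in which $z$ is a nonzerodivisor and every nonzero element divides a power of $z$. In particular, $V$ is a domain.

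The map $B\to V$ extends to $\widehat B$. Its image $\Lambda\subseteq V$ is a complete Noetherian local domain, and is a quotient of $\widehat B/\fp$ for some minimal prime $\fp$. Theorem \ref{thm:andre}, applied to $\widehat B/\fp\to\Lambda$, gives a test algebra $\cB_\fn$ that maps to a big Cohen--Macaulay $\Lambda$-algebra $\cB'$. Let $W_\fn$ be the quotient of $\cB'\otimes_\Lambda V$ by its $\fm$-power torsion.

A nonzero $\Lambda$-linear map $\cB'\to\Lambda$ induces a nonzero $V$-linear map $W_\fn\to V$. Since $\bigcap_iz^iV=0$, it follows that $\fm W_\fn\ne W_\fn$. Now $W_\fn/\fm W_\fn$ is a nonzero algebra over $R'_\fn/\fm R'_\fn$, and in the latter ring every element of $\fn$ is nilpotent. Hence $\fn W_\fn\ne W_\fn$, which completes the construction.

Set $\cB=\prod_\fn\cB_\fn$. By \eqref{eq:uB}, the images of $u_\cB$ and $u$ in $W_\fn$ differ by an element killed by $\fm$, so they are equal. Suppose that $u_\cB\equiv1\otimes r$ modulo $\fM(\cB\otimes_AR)$ for some $r\in R$. Then $u-r$ maps into $\fn W_\fn$, and so $u-r\in\fn$, for every $\fn$. Thus $u-r\in\fM$, which contradicts $u\notin R$.
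\end{proof}

We can now construct the splitting. For surjective maps, the resulting condition is closely related to Levin's large homomorphisms \cite{Lev80}.

\begin{lemma}\label{lem:split}
We have $\fM=\fm R$, and the natural map
\[
  \Tor_1^A(k,R)\longrightarrow\Tor_1^A(k,K)=(\fm/\fm^2)\otimes_kK
\]
is injective.
\end{lemma}
\begin{proof}
Take $\cB$ as in Lemma \ref{lem:nonconstant}. The image of $u_\cB$ in $\bigl((\cB/\fm\cB)/k\bigr)\otimes_kK$ is nonzero. So there is an $A$-linear map $\lambda\colon\cB\to k$ such that $\lambda(1)=0$ and $(\lambda\otimes1)(u_\cB)$ is a unit of $R/\fm R$.

Set $Y=k\Lt_AR$. The morphism $(\lambda\otimes1)\circ\beta\colon R+Ru\to Y$ restricts to zero on $R$, so it factors through $(R+Ru)/R$. This quotient is isomorphic to $K$, since $\fM u\subseteq\fM$ by \eqref{eq:radR}. We obtain a morphism $\sigma\colon K\to Y$ in $\mathsf{D}(R)$ such that $H^0(\sigma)\colon K\to R/\fm R$ sends $1$ to a unit. Hence $\fM=\fm R$, and $H^0(\sigma)$ is an isomorphism. It follows that
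\[
  Y\cong K\oplus Y'\quad\text{in }\mathsf{D}(R),\qquad\text{where }Y'=\tau_{\le-1}Y.
\]
The map in the statement is $H^{-1}$ of $Y\to Y\Lt_RK=k\Lt_AK$, which respects this decomposition. On the summand $Y'$, it is the map $H^{-1}(Y)\to H^{-1}(Y)\otimes_RK$. This is an isomorphism because $H^{-1}(Y)$ is killed by $\fm R=\fM$.
\end{proof}

\begin{lemma}\label{lem:relations}
Let $z_1,\ldots,z_n$ be minimal generators of $\fm$. There is an $n\times g$ matrix $(r_{ij})$ over $R$, of rank $g$ modulo $\fM$, such that $\sum_iz_ir_{ij}=0$ for $1\le j\le g$.
\end{lemma}
\begin{proof}
We have $\Tor_1^A(k,R)=\ker(\fm\otimes_AR\to R)$. By Lemma \ref{lem:split}, it therefore suffices to show that this $K$-vector space has dimension at least $g$. Set $D=A/\fq$ and $\bar R=R/\fq R$. The same description shows that $\Tor_1^A(k,R)$ surjects onto $\Tor_1^D(k,\bar R)$.

The maximal ideal $\fm\bar R$ of $\bar R$ is finitely generated and nilpotent, so $\bar R$ is Artinian. By \cite[Theorem 1.1]{AFH94}, the map $D\to\bar R$ factors as a flat local map $D\to D'$, with $D'$ Noetherian and $D'/\fm D'$ regular, followed by a surjection $D'\to\bar R$. Since $\bar R/\fm\bar R$ is a field, the kernel $I$ of this surjection contains a lift of a regular system of parameters of $D'/\fm D'$. Dividing by this lift preserves flatness over $D$ \cite[Corollary to Theorem 22.5]{Mat89}. We may thus assume that $\fm D'$ is the maximal ideal of $D'$, so that $\dim D'=g$. Then
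\[
  \Tor_1^D(k,\bar R)=\Tor_1^{D'}(K,\bar R)=I/\fm I.
\]
Since $D'/I$ is Artinian, this space has dimension at least $g$ by Krull's height theorem.
\end{proof}

\section{$p$-seminormality descends}\label{sec:A}
\begin{proof}[Proof of Theorem A]
We prove $(i)$. By Corollary \ref{cor:reduced}, $A$ is reduced. If $A$ is not $p$-seminormal, then there is $t\in Q(A)-A$ with $t^2,t^3,pt\in A$. After replacing $t$ by a multiple, we may assume that $\fq=(A:_At)$ is prime. This prime contains $t^2$ and $p$. We localize as in \S\ref{sec:steps} to reach Setup \ref{setup:two}.

The class of $t$ is a nonzero nilpotent in $E(A_\fq)$. On the other hand, $E(R)=\widetilde R/\fM$ is reduced, by \eqref{eq:radR} and Lemma \ref{lem:split}. We derive a contradiction by comparing both rings with a generic complete intersection in $A$.

\begin{step}\label{step:generic}
\textit{Construction of the generic complete intersection.}
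\end{step}
Keep the notation of Lemma \ref{lem:relations}. Let $X=(X_{ij})$ be an $n\times g$ matrix of indeterminates, and set
\[
  x_j=\sum_{i=1}^nz_iX_{ij},\qquad A_1=A[X]/(x_1,\ldots,x_g),\qquad C=A_1/\fm A_1=k[X].
\]
The assignment $X_{ij}\mapsto r_{ij}$ defines an $A$-algebra map $A_1\to R$. Let $A(X)=A[X]_{\fm A[X]}$, and let
\[
  A_2=(A_1)_{\fm A_1}=A(X)/(x_1,\ldots,x_g).
\]

We record two standard facts, each obtained by adjoining the columns of $X$ one at a time. First, $x_1,\ldots,x_g$ is a regular sequence on $A[X]$. Indeed, since $\depth A=g+1$, the quotient by $x_1,\ldots,x_{j-1}$ has no $\fm$-torsion, so $x_j$ is a nonzerodivisor on it by McCoy's theorem. Second, $x_1,\ldots,x_g$ is a system of parameters for $A(X)/\fq A(X)$. Indeed, $x_j$ lies in no prime extended from a non-maximal prime of the local ring obtained before the $j$th column is adjoined.

\begin{step}\label{step:bad}
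\textit{The ring $E(A_2)$ is not reduced.}
\end{step}
Set $T_j=A(X)/(x_1,\ldots,x_j)$, which has depth $g+1-j$. Set $\fq_0=\fq A(X)$. For $1\le j\le g$, choose inductively a minimal prime $\fq_j$ of $\fq_{j-1}+(x_j)$ with $\dim A(X)/\fq_j=g-j$. This is possible because the $x_j$ form a system of parameters modulo $\fq_0$. Then $x_j\notin\fq_{j-1}$, the prime $\fq_j/\fq_{j-1}$ has height one, and $\fq_g$ is the maximal ideal. By \eqref{eq:depth}, $(T_j)_{\fq_j}$ has positive depth. Hence $(T_{j-1})_{\fq_j}$ has depth at least two.

The ring $E((T_0)_{\fq_0})=E(A_\fq)\otimes_{\kappa(\fq)}\kappa(\fq)(X)$ is not reduced. Apply Corollary \ref{cor:punctual} successively to the ring $(T_{j-1})_{\fq_j}$, the element $x_j$, and the prime $\fq_{j-1}$. We find that $E((T_j)_{\fq_j})$ is not reduced for any $j$. The case $j=g$ is the claim.

\begin{step}\label{step:free}
\textit{The $C$-algebra $E(A_1)$ has a finite basis containing $1$, and the natural map $E(A_1)\otimes_CK\to E(R)$ is injective.}
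\end{step}
The Koszul complex on $x_1,\ldots,x_g$ is a resolution of $A_1$ by flat $A$-modules, and its differential vanishes modulo $\fm$. So $\Tor^A(k,A_1)$ is the exterior algebra over $C$ on the classes $\xi_j=\sum_iz_i\otimes X_{ij}$ of degree one. In particular, \eqref{eq:sharp} applies to $A_1$.

By Step \ref{step:bad}, $A_2$ is not a DVR, so $A_2^\sharp=\widetilde A_2$. Since $\fm A_1$ is prime, it follows that $\fm A_1^\sharp\subseteq A_1\cap\fm A_2=\fm A_1$. Thus $A_1^\sharp=\widetilde A_1$, and \eqref{eq:sharp} gives an exact sequence
\[
  0\longrightarrow C\longrightarrow E(A_1)\longrightarrow\Sigma\otimes_kC\,\xi_1\cdots\xi_g\longrightarrow0.
\]
This proves the first assertion.

We also have $E(R)/K\subseteq R^\sharp/R=\Sigma\otimes_k\Tor_g^A(k,R)$. By the naturality of \eqref{eq:sharp}, the second assertion follows if $\xi_1\cdots\xi_g$ has nonzero image in the $K$-vector space $\Tor_g^A(k,R)$. The images of the $\xi_j$ in $(\fm/\fm^2)\otimes_kK$ are linearly independent by Lemma \ref{lem:relations}. The exterior algebra on $\fm/\fm^2$ embeds in $\Tor^A(k,k)$ \cite[Theorem 6.3.5]{Avr98}. So the image of $\xi_1\cdots\xi_g$ is nonzero even in $\Tor_g^A(k,K)$.

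\begin{step}\label{step:end}
\textit{The contradiction.}
\end{step}
Let $\fc=\ker(C\to K)$, and set $\bar E=E(A_1)\otimes_C\kappa(\fc)$. By Step \ref{step:free}, $\bar E$ embeds in $E(R)$, so it is reduced. The local ring $C_\fc$ is regular, say of dimension $h$, and $E(A_1)_\fc$ is finite free over it. Hence
\begin{equation}\label{eq:gr}
  \operatorname{gr}_\fc E(A_1)_\fc\cong\bar E[Y_1,\ldots,Y_h].
\end{equation}
This ring is reduced and the $\fc$-adic filtration is separated, so $E(A_1)_\fc$ is reduced. Its localization $E(A_1)\otimes_Ck(X)=E(A_2)$ is then reduced as well. This contradicts Step \ref{step:bad}.
\end{proof}

\section{Normality and weak normality descend}\label{sec:C}
Fix a prime number $\ell$. For an algebra $E$ over a field $F$ of characteristic $\ell$, call $e\in E$ an \textsl{$\ell$-th root} if $e\notin F$ and $e^\ell\in F$. For the algebras $E(T)$ of local rings $T$, the field $F$ is understood to be the residue field of $T$.

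\begin{lemma}\label{lem:root}
Let $A$, $y$, and $\fq$ be as in Corollary \ref{cor:punctual}, with $\ell\in\fq$. If $E(A_\fq)$ contains an $\ell$-th root, then so does $E(A/yA)$.
\end{lemma}
\begin{proof}
We use $B_0$, $R$, and $R'$ from the proof of Corollary \ref{cor:punctual}. Let $e\in E(A_\fq)$ be an $\ell$-th root, and let $B\subseteq B_0$ be the preimage of $\kappa(\fq)[e]$. Then $B\ne A$. The $\ell$-th power of each element of $B$ lies in $A_\fq$, and hence in $A$ because $B_0/A$ is torsion-free over $A/\fq$. We have $B\cap yB_0=yB$, so $R''=B/yB$ is a subring of $R'\subseteq\Gamma(R)$. It contains $R$ strictly, by Nakayama's lemma.

If $\rad(R'')\not\subseteq\fm R$, then the last paragraph of that proof, applied to $J=\rad(R'')$, gives a nonzero element of $E(R)$ with square zero. This element is an $\ell$-th root. Otherwise $\fm R=\rad(R'')$ is an ideal of $R''$, so $R''\subseteq\widetilde R$. Every element of $R''-R$ then gives an $\ell$-th root in $E(R)$.
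\end{proof}

\begin{proof}[Proof of Theorem C]
In both cases $A$ is reduced, by Corollary \ref{cor:reduced}.

Suppose that $R$ is normal and $A$ is not. Choose $t\in Q(A)$ integral over $A$ such that $(A:_At)$ is prime, and pass to Setup \ref{setup:two} with $p=0$. Now $R$ is an integrally closed domain and $\fm R\ne0$, so $\widetilde R=R$. This contradicts Lemma \ref{lem:u}.

Suppose next that $R$ is weakly normal with finitely many minimal primes, and that $A$ is not weakly normal. By Theorem A, $A$ is seminormal. So there are a prime number $\ell$ and an element $t\in Q(A)-A$ with $t^\ell,\ell t\in A$. We may assume that $\fq=(A:_At)$ is prime, and we pass to Setup \ref{setup:two} with $p=0$. Then $\ell\in\fq$, and $t$ gives an $\ell$-th root in $E(A_\fq)$.

The ring $E(R)$ contains no $\ell$-th root. Indeed, $\fm R=\fM$ is not a minimal prime, so it contains a nonzerodivisor and $\widetilde R\subseteq Q(R)$. If $v\in\widetilde R$ and $v^\ell\in R$, then also $\ell v\in\fm R$, and hence $v\in R$.

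We now follow the proof of Theorem A. With Lemma \ref{lem:root} in place of Corollary \ref{cor:punctual}, Step \ref{step:bad} shows that $E(A_2)$ contains an $\ell$-th root. In particular $A_2$ is not a DVR, so Step \ref{step:free} holds as before. Let $1,e_1,\ldots,e_r$ be a basis of $E(A_1)$ over $C$. After clearing denominators and subtracting an element of $C$, we obtain a nonzero $e\in\sum_iCe_i$ with $e^\ell\in C$.

Write the initial form of $e$ in \eqref{eq:gr} as $\sum_\alpha\bar e_\alpha Y^\alpha$. The coefficients $\bar e_\alpha$ lie in the $\kappa(\fc)$-span of the images of $e_1,\ldots,e_r$, and they are not all zero. Since $e^\ell\in C$, the $\ell$-th power $\sum_\alpha\bar e_\alpha^{\,\ell}Y^{\ell\alpha}$ of this form lies in $\kappa(\fc)[Y_1,\ldots,Y_h]$. So each nonzero $\bar e_\alpha$ is an $\ell$-th root in $\bar E$. By Step \ref{step:free}, its image in $E(R)$ is an $\ell$-th root, which is impossible.
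\end{proof}

\begin{thebibliography}{BEHMNW}
\bibitem[Asa82]{Asa82} T. Asanuma, \emph{$D$-algebras which are $D$-stably equivalent to $D[Z]$ II}, 1982; cited as in \cite{BEHMNW}, where the statement used here is recorded in \S2.
\end{thebibliography}

\end{document}
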